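# Asymptotically Optimal Inventory Control for Distribution Systems: The Order of the Error in the Balance Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic-review distribution systems in which a tree of warehouses supplies $N$ retailers, lead times are deterministic, and unmet demand is backlogged. Since Clark and Scarf (1960), such systems have been analyzed under the balance assumption, which permits negative shipments and gives a lower bound on the long-run average cost. We determine the worst-case order of the resulting error. Let $\ell$ be the shortest retailer lead time. We give a feasible policy whose cost exceeds the bound by at most $CN/\sqrt{\ell}$ and is at most $1+C/\ell$ times the bound. The constant depends only on the number of echelons and on bounds for cost rates and demand moments. It does not depend on the number of retailers, the shape of the tree, or any lead time. With one warehouse, the classical myopic allocation heuristic has the same guarantee. Both orders are sharp, even for the optimal policy.

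## 1. Introduction

A distribution system moves a product from a central warehouse, possibly through regional warehouses, to retailers that face random demand. Its optimal control is one of the oldest open problems in multi-echelon inventory theory. Clark and Scarf [2] solved serial systems, but their decomposition fails once a warehouse supplies two locations. One of them may hold stock that the other needs, and that stock cannot be taken back. The optimal decision then depends on all inventories and all shipments in transit.

The standard remedy is the *balance assumption*, which allows shipments to be negative [2, 5, 6]. The relaxed problem decomposes on any tree [3]. It yields a lower bound on the cost and a heuristic that combines a base stock policy with myopic allocation.

The accuracy of both has mainly been assessed by approximation and simulation [1, 4, 14]. The gap is often small but can be large [4]. Stronger bounds have been computed by Lagrangian relaxation [11]. For two-echelon models, heuristics are known that are asymptotically optimal in the number of retailers [7, 12]. Hu [9] recently proved a $5/2$ guarantee for one warehouse with setup costs and a common backlog rate. To our knowledge, the order of the error of the balance bound has not been established, even for one warehouse and two retailers.

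We establish it for general trees. Our method comes from the work of Reiman, Wan, and Wang [13] on assemble-to-order systems. They drop the requirement that controls be irreversible, take the solution of the resulting stochastic program (SP) as a moving target, and show that demand erases any excess over the target quickly. Their four steps take the following form here.

*Step 1: obtain a lower bound by relaxation.* The balance bound is itself a multi-stage SP. We recall it together with an exact expression for the excess cost of any policy.

*Step 2: show that the SP solution is stable.* In [13] the solution is shown to be Lipschitz continuous. Here it is also monotone. We prove in addition that the marginal cost of a subtree varies at a rate inversely proportional to its number of retailers.

*Step 3: turn the solution into a policy.* A small subtree may be asked to absorb the shortage of the whole network, so its target can move much faster than its demand. We therefore limit the speed at which targets may fall. The remaining shortage is spread by the familiar first-come-first-served rule (see, e.g., [8]).

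*Step 4: bound the tracking error.* The tracking theorem of [13] gives an error of smaller order than the square root of the longest lead time, for one component at a time. We bound the errors of all locations under a warehouse jointly, and uniformly in the lead times. By Step 2, these errors have only a second-order effect on cost.

The resulting relative gap is $O(1/\ell)$, uniformly in the number of retailers. In a fixed network, the *absolute* gap tends to zero as $\ell$ grows, although the optimal cost tends to infinity.

Section 2 defines the problem, Section 3 the SP, and Section 4 the policies. Section 5 states the main results (Theorems 2 and 3) and reduces the upper bounds to tracking conditions, which Section 6 verifies. Section 7 proves sharpness and Section 8 concludes. All lemmas are proved in the Appendix.

We write $x^+=\max(x,0)$, and use $\vee$ and $\wedge$ for maximum and minimum. A convex function $f$ has subdifferential $\partial f$ and one-sided derivatives $f'_\pm$. For a process $X$, let
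$$\|X\|=\limsup_{t\to\infty}\big(\mathbf E[X(t)^2]\big)^{1/2}.$$
This quantity satisfies the triangle inequality and is unchanged by time shifts. The positive constants $C$ and $c$ may change from line to line. They depend only on the parameters $\kappa$ and $K$ defined below.

## 2. Problem Formulation

### 2.1. The System

The locations form a tree whose root $0$ orders from an ample outside source. The leaves are *retailers*. All other nodes, including the root, are *warehouses*. Whenever a warehouse $v$ is fixed, the index $j$ ranges over its children.

Let $N_v$ be the number of retailers at or below $v$, and let $N=N_0$. The root is at level $k_0=1$, a child of $v$ is at level $k_v+1$, and $K$ is the largest level. Thus $\sum_v N_v\le KN$.

A shipment to $v$ takes $L_v\ge1$ periods. Let $\ell$ be the smallest lead time of a retailer and $L$ the largest lead time of any node.

Retailer $i$ has demand $d_i(t)\ge0$ in period $t=0,1,\dots$. Demands are independent across retailers and i.i.d. over time. For any node $v$, let $d_v(t)$ be the total demand at or below $v$, let $\mu_v$ be its mean, and put $D_v[u,t)=\sum_{n=u}^{t-1}d_v(n)$.

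Stock on hand at $v$ costs $h_v$ per unit and period. Backlog at retailer $i$ costs $b_i$. We assume that, for some $\kappa\ge1$, all nodes $v$, and all retailers $i$,
$$\kappa^{-1}\le h_v,\,b_i\le\kappa,\qquad \mu_i\ge\kappa^{-1},\qquad \operatorname{Var}d_i(0)\ge\kappa^{-1},\qquad \mathbf E[d_i(0)^3]\le\kappa. \tag{1}$$
Retailers may otherwise differ in costs, demand distributions, and lead times.

### 2.2. The Inventory Control Problem

The system starts empty. In each period, shipments that are due arrive, new real-valued shipments $q_v(t)$ are sent to each node $v$, demand occurs, and costs are charged. A policy chooses $q(t)$ from the demands before period $t$, possibly with independent randomization.

The echelon inventory position and the echelon stock of $v$ are
$$y_v(t)=\sum_{u\le t}q_v(u)-D_v[0,t),\qquad W_v(t)=\sum_{u\le t-L_v}q_v(u)-D_v[0,t).$$
The position before shipping is $x_v(t)=y_v(t)-q_v(t)$. We have $W_v(0)=0$ and
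$$W_v(t)=y_v(t-L_v)-D_v[t-L_v,t),\qquad t\ge L_v. \tag{2}$$
A policy is feasible if, for all nodes and all warehouses respectively,
$$q_v(t)\ge0,\qquad I_v(t):=W_v(t)-\sum_j y_j(t)\ge0. \tag{3}$$
Here $I_v(t)$ is the stock that warehouse $v$ keeps on hand.

The cost of period $t$ is $\mathcal C_v(t)=h_vI_v(t)$ at a warehouse and
$$\mathcal C_i(t)=h_i(W_i(t)-d_i(t))^++b_i(d_i(t)-W_i(t))^+$$
at a retailer. The objective is
$$\mathcal C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\sum_v\mathbf E[\mathcal C_v(t)],$$
and $\mathcal C^*$ is its infimum over feasible policies $\pi$. Stock in transit is not charged, so our ratios are not helped by a large pipeline cost.

## 3. Stochastic Program

### 3.1. Previous Results

Dropping the first constraint in (3) leads to the following SP. For retailers $i$ and warehouses $v$, define
$$
\begin{aligned}
G_i(y)&=\mathbf E\big[h_i(y-D_i[0,L_i+1))^++b_i(D_i[0,L_i+1)-y)^+\big],\\
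F_v(w)&=\min\Big\{h_vI+\sum_jG_j(y_j):\ I+\sum_jy_j=w,\ I\ge0\Big\},\\
G_v(y)&=\mathbf E\big[F_v(y-D_v[0,L_v))\big].
\end{aligned}\tag{4}
$$
The *balance bound* is $\underline{\mathcal C}=\min_yG_0(y)$. The next two statements are classical in substance [2, 3, 6]. We prove them in the form that we need.

**Lemma 1.** *The functions in (4) are nonnegative, convex, $\kappa$-Lipschitz, and coercive. Moreover:*

*(a) The problem defining $F_v(w)$ has an optimal solution $I=r_v(w)$, $y_j=a_j(w)$, each coordinate of which is nondecreasing in $w$. In particular,*
$$\sum_j\big(a_j(w')-a_j(w)\big)\le w'-w\qquad\text{for } w\le w'. \tag{5}$$

*(b) If $p\in\partial F_v(w)$, then $p\in\partial G_j(a_j(w))$ for every child $j$. Also $p\le h_v$, with equality if $r_v(w)>0$.*

*(c) $G_0$ has a minimizer $S\ge0$.*

We call $a_j(W_v(t))$ the *target* of child $j$. The *imbalance cost* of warehouse $v$ is
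$$\Lambda_v(t)=h_vI_v(t)+\sum_jG_j(y_j(t))-F_v(W_v(t))\ge0.$$
Let $\tau_v$ be the total lead time from the outside source to $v$.

**Theorem 1.** *Every feasible policy satisfies*
$$\mathcal C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\Big(\mathbf E[G_0(y_0(t))]+\sum_{\text{warehouses }v}\mathbf E[\Lambda_v(t+\tau_v)]\Big). \tag{6}$$
*In particular, $\mathcal C^*\ge\underline{\mathcal C}$.*

**Proof.** A position is independent of the demand that follows it. By (2), for $t$ at least the relevant lead time,
$$\mathbf E[\mathcal C_i(t)]=\mathbf E[G_i(y_i(t-L_i))],\qquad \mathbf E[F_v(W_v(t))]=\mathbf E[G_v(y_v(t-L_v))].$$
Since $\tau_j-L_j=\tau_v$ for each child $j$ of $v$, induction from the leaves gives
$$\sum_{v'}\mathbf E[\mathcal C_{v'}(t+\tau_{v'})]=\mathbf E[G_v(y_v(t+\tau_v-L_v))]+\sum_{v'}\mathbf E[\Lambda_{v'}(t+\tau_{v'})]. \tag{7}$$
The first sum is over the nodes, and the second over the warehouses, at or below $v$. All terms are nonnegative, so (7) holds even when they are infinite.

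Take $v=0$ and average over $t$. No stock reaches $v'$ before period $\tau_{v'}$, so the omitted initial costs have finite mean. The shifts therefore do not change the upper limit. ∎

### 3.2. New Development

The next lemma makes tracking errors inexpensive. The factor $1/N_v$ is what allows bounds that are uniform in the size of the network.

**Lemma 2.** *There is $\alpha\le C/\sqrt\ell$ such that, for $f=G_v$ or $f=F_v$ and all $w\le w'$,*
$$f'_+(w')-f'_-(w)\le\alpha\Big(1+\frac{w'-w}{N_v}\Big). \tag{8}$$

We also need the size of the bound.

**Lemma 3.** $\underline{\mathcal C}\ge c\,\big(N\sqrt\ell\vee\sqrt L\big)$.

## 4. Inventory Policy

### 4.1. General Idea

By Theorem 1, a policy would attain $\underline{\mathcal C}$ if it kept the root at $S$ and every other node at its target. This is infeasible when a target falls by more than the node's demand.

We give each node a *ceiling*, which rises with its target at once and falls slowly. The ceilings under a warehouse may add up to more than its echelon stock. The allocation policy decides who bears the difference.

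### 4.2. Replenishment Policy

The root follows the echelon base stock policy $y_0(t)=S$. We set $s_0(t)=S$.

Each node has a speed limit
$$\rho_v=(4\kappa)^{-3(K-k_v)-1}\le\frac1{4\kappa}.$$
For a child $j$ of $v$, put $\xi_j(t)=\rho_j\wedge d_j(t)$ and define the ceiling by
$$s_j(0)=a_j(0)^+,\qquad s_j(t)=a_j(W_v(t))\vee\big(s_j(t-1)-\xi_j(t-1)\big). \tag{9}$$

By the Paley–Zygmund inequality, each retailer satisfies $\mathbf P(d_i(t)\ge\mu_i/2)\ge1/(4\kappa^3)$. Hence
$$\mathbf E[\xi_j(t)]\ge\frac{\rho_j}{4\kappa^3}=16\rho_v. \tag{10}$$
A child's ceiling can thus fall, on average, faster than its parent's.

### 4.3. Allocation Policy

Call a feasible policy *conforming* if, at all times and for all warehouses $v$ and their children $j$,
$$y_0(t)=S,\qquad y_j(t)\le s_j(t),\qquad I_v(t)\le r_v(W_v(t)). \tag{11}$$
Under such a policy, $z_v(t)=s_v(t)-y_v(t)\ge0$ is the *shortfall* of $v$, and $z_0=0$. We study two conforming policies.

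**The ceiling policy $\pi^{\mathrm c}$.** In period $0$, child $j$ places a regular request for $s_j(0)$. In each period $t\ge1$:

1. Child $j$ requests $s_j(t)-s_j(t-1)+d_j(t-1)$. Of this, $(s_j(t)-s_j(t-1))^+$ is *urgent* and the rest is *regular*.
2. The warehouse ships all urgent requests.
3. It fills regular requests, oldest first, until none remain or its stock runs out. Ties are broken in a fixed order.

By (9), the regular request of period $t\ge1$ lies between $(d_j(t-1)-\rho_j)^+$ and $d_j(t-1)$.

Step 2 is always possible. Indeed, $s_j(t-1)\ge a_j(W_v(t-1))$, so by (5) the urgent requests total at most $(W_v(t)-W_v(t-1))^+$. This is no more than the delivery that $v$ has just received.

The unfilled requests of $j$ total $s_j(t)-y_j(t)$, which is therefore nonnegative. If $I_v(t)>0$, then $y_j(t)=s_j(t)\ge a_j(W_v(t))$ for every $j$, so $I_v(t)\le r_v(W_v(t))$. Thus $\pi^{\mathrm c}$ is conforming.

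**The myopic policy $\pi^{\mathrm m}$.** This is the classical heuristic [4, 6]. In every period, each warehouse solves the problem defining $F_v(W_v(t))$ with the added constraints $y_j\ge x_j(t)$. Among optimal solutions, we take the one nearest in Euclidean distance to the solution in Lemma 1(a).

This solution satisfies $y_j\le x_j\vee a_j(W_v)$ and $I_v\le r_v(W_v)$. Otherwise, one coordinate exceeds both its lower bound and its value in Lemma 1(a), and some other coordinate is below its value there. By Lemma 1(b), a small transfer from the first to the second does not raise the cost. It reduces the distance, which is a contradiction.

Induction on $t$ in (9) now gives $y_j(t)\le s_j(t)$. Thus $\pi^{\mathrm m}$ is conforming, although it never computes the ceilings.

## 5. Asymptotic Optimality

### 5.1. Main Results

**Theorem 2.** *In every system satisfying (1), and for all lead times:*

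*(a) $\mathcal C(\pi^{\mathrm c})-\underline{\mathcal C}\le CN/\sqrt\ell$.*

*(b) $\mathcal C(\pi^{\mathrm m})-\underline{\mathcal C}\le CN^3/\sqrt\ell$. If there is only one warehouse, then $\mathcal C(\pi^{\mathrm m})-\underline{\mathcal C}\le CN/\sqrt\ell$.*

Together with Theorem 1 and Lemma 3, part (a) gives
$$1\le\frac{\mathcal C^*}{\underline{\mathcal C}}\le\frac{\mathcal C(\pi^{\mathrm c})}{\underline{\mathcal C}}\le1+C\min\Big\{\frac1\ell,\ \frac N{\sqrt{\ell L}}\Big\}. \tag{12}$$
In a fixed network, both policies are therefore asymptotically optimal as soon as any one lead time grows.

**Theorem 3.** *There are absolute constants $c,\ell_0>0$ with the following property. For every $\ell\ge\ell_0$ and every even $N$, some system with $\kappa=6$ and $K\le3$ satisfies*
$$\mathcal C^*-\underline{\mathcal C}\ge\frac{cN}{\sqrt\ell},\qquad\frac{\mathcal C^*}{\underline{\mathcal C}}\ge1+\frac c\ell.$$
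*For $N=2$, the system can be taken to have one warehouse.*

For fixed $\kappa\ge6$ and at most $K$ levels, $K\ge2$, the worst-case relative error of the balance bound is thus $\Theta(1/\ell)$.

### 5.2. Sufficient Conditions for Asymptotic Optimality

**Theorem 4.** *Fix a warehouse $v$ and a period. Suppose that $I_v\le r_v(W_v)$ and that, for some nonnegative $M_v$, $J_j$, and $z_j$,*
$$a_j(W_v)-z_j\le y_j\le a_j(W_v+2M_v)+J_j\qquad\text{for every child } j. \tag{13}$$
*Then*
$$\Lambda_v\le C\alpha\Big(N_v+\frac{M_v^2}{N_v}+\sum_j\frac{J_j^2+z_j^2}{N_j}\Big). \tag{14}$$

**Proof.** Write $a_j=a_j(W_v)$, take $p\in\partial F_v(W_v)$, and put
$$B_j=\int_{a_j}^{y_j}\big(G_j'(y)-p\big)\,dy\ge0.$$
The actual and the ideal allocations both sum to $W_v$. By Lemma 1(b),
$$\Lambda_v=(h_v-p)\big(I_v-r_v(W_v)\big)+\sum_jB_j\le\sum_jB_j. \tag{15}$$

Consider first the children with $y_j\ge a_j$. Let $a_j'=a_j(W_v+2M_v)$ and let $p'$ be the right derivative of $F_v$ at $W_v+2M_v$. Lemma 2 gives $0\le p'-p\le\alpha(1+2M_v/N_v)$.

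Since $p'\in\partial G_j(a_j')$, we have $G_j'\le p'$ on $(a_j,a_j')$ and $G_j'\le p'+\alpha(1+J_j/N_j)$ on $(a_j',a_j'+J_j)$. Also $\sum_j(a_j'-a_j)\le2M_v$ by (5). Therefore
$$
\begin{aligned}
\sum_{j:\,y_j\ge a_j}B_j&\le\alpha\Big(1+\frac{2M_v}{N_v}\Big)\Big(2M_v+\sum_jJ_j\Big)+\alpha\sum_jJ_j\Big(1+\frac{J_j}{N_j}\Big)\\
&\le C\alpha\Big(N_v+\frac{M_v^2}{N_v}+\sum_j\frac{J_j^2}{N_j}\Big).
\end{aligned}\tag{16}
$$
The last step uses $\sum_jN_j=N_v$ and $(\sum_jJ_j)^2\le N_v\sum_jJ_j^2/N_j$.

If $y_j<a_j$, Lemma 2 gives
$$B_j\le\alpha z_j(1+z_j/N_j)\le2\alpha(N_j+z_j^2/N_j).$$
Adding these bounds to (16) proves (14). ∎

## 6. Proof of Sufficient Conditions

### 6.1. Stochastic Tracking Model

We use an explicit form of a classical bound on the maximum of a random walk [10].

**Lemma 4.** *Let $X_1,X_2,\dots$ be i.i.d. with mean zero and $\mathbf E|X_1|^3\le\sigma^3$. For $\eta>0$, the variable $U=\sup_{m\ge0}(X_1+\dots+X_m-\eta m)$ satisfies*
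$$\big(\mathbf E[U^2]\big)^{1/2}\le2(\sigma+\eta)^2/\eta.$$

By (1) and the Marcinkiewicz–Zygmund inequality,
$$\big(\mathbf E|d_v(t)-\mu_v|^3\big)^{1/3}\le C\sqrt{N_v}. \tag{17}$$

For a warehouse $v$ and its child $j$, put $g_j=s_j(0)-a_j(0)\ge0$ and define the nonnegative processes
$$
\begin{aligned}
M_v(t)&=\max_{0\le u\le t}\big\{W_v(u)-W_v(t)-4\rho_v(t-u)\big\},\\
J_j(t)&=\max_{0\le u\le t}\Big\{8\rho_v(t-u)-\sum_{n=u}^{t-1}\xi_j(n)+g_j\mathbf 1\{u=0\}\Big\},\\
Z_v(t)&=2M_v(t)+\sum_jJ_j(t).
\end{aligned}
$$
The process $M_v$ measures recent falls in the echelon stock. The process $J_j$ measures recent spells of low demand.

**Theorem 5.** *Under any conforming policy, (13) holds in every period with these processes and the shortfalls $z_j$. Moreover,*
$$\sum_jz_j(t)\le Z_v(t),\qquad\|J_j\|\le C,\qquad\|M_v\|\le\|z_v\|+CN_v. \tag{18}$$

**Proof.** Unrolling (9) gives
$$s_j(t)=\max_{0\le u\le t}\Big\{a_j(W_v(u))+g_j\mathbf 1\{u=0\}-\sum_{n=u}^{t-1}\xi_j(n)\Big\}.$$
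Put $e=4\rho_v(t-u)$. By the definitions of $M_v$ and $J_j$ and the monotonicity of $a_j$, the term indexed by $u$ is at most
$$a_j\big(W_v(t)+M_v(t)+e\big)-2e+J_j(t).$$
If $e\le M_v(t)$, this is at most $a_j(W_v(t)+2M_v(t))+J_j(t)$. If $e>M_v(t)$, it is at most $a_j(W_v(t))+J_j(t)$, because $a_j$ is $1$-Lipschitz. Hence
$$a_j(W_v(t))\le s_j(t)\le a_j\big(W_v(t)+2M_v(t)\big)+J_j(t), \tag{19}$$
and (13) follows.

The last condition in (11) says that $\sum_jy_j\ge\sum_ja_j(W_v)$. With (19) and (5), this gives $\sum_jz_j\le Z_v$.

For $t\ge g_j/(4\rho_v)$, inequality (10) gives
$$J_j(t)\le\max_{0\le u\le t}\sum_{n=u}^{t-1}\big(\mathbf E[\xi_j(n)]-\xi_j(n)-4\rho_v\big).$$
Lemma 4, applied backward in time, yields $\|J_j\|\le C$.

It remains to bound $M_v$. For $L_v\le u\le t$, equation (2) gives
$$W_v(u)-W_v(t)=y_v(u-L_v)-y_v(t-L_v)+D_v[u,t)-D_v[u-L_v,t-L_v).$$
We have $y_v\le s_v$, and $s_v$ falls by at most $\rho_v$ per period. So
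$$y_v(u-L_v)-y_v(t-L_v)\le z_v(t-L_v)+\rho_v(t-u).$$
It follows that
$$W_v(u)-W_v(t)-3\rho_v(t-u)\le z_v(t-L_v)+U_1(t)+U_2(t), \tag{20}$$
where, with maxima over $0\le m\le t-L_v$,
$$
\begin{aligned}
U_1(t)&=\max_m\big\{D_v[t-m,t)-\mu_vm-\rho_vm\big\},\\
U_2(t)&=\max_m\big\{\mu_vm-D_v[t-L_v-m,t-L_v)-\rho_vm\big\}.
\end{aligned}
$$
Lemma 4 and (17) give $\|U_1\|,\|U_2\|\le CN_v$.

For $u<L_v$, deliveries are nonnegative, so $W_v(u)\le W_v(L_v)+D_v[0,L_v)$. Combining this with (20) at $u=L_v$ gives, for $t\ge L_v$,
$$M_v(t)\le z_v(t-L_v)+U_1(t)+U_2(t)+\big(D_v[0,L_v)-\rho_v(t-L_v)\big)^+.$$
The last term tends to zero in mean square, which completes the proof. ∎

### 6.2. Distance to Targets

For every node $v$, let
$$\Theta_v(t)=\max_{0\le m\le t}\big\{|D_v[t-m,t)-\mu_vm|-\mu_vm/2\big\}.$$
Since $N_v/\kappa\le\mu_v\le\kappa N_v$, Lemma 4 gives $\|\Theta_v\|\le CN_v$. For all $0\le u\le t$, including random $u$,
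$$\frac{N_v}{2\kappa}(t-u)-\Theta_v(t)\le D_v[u,t)\le2\kappa N_v(t-u)+\Theta_v(t). \tag{21}$$

**Corollary 1.** *Under $\pi^{\mathrm c}$, every node satisfies $\|z_v\|\le CN_v$. Consequently, Theorem 2(a) holds.*

**Proof.** We use induction down the tree, starting from $z_0=0$. Suppose that $\|z_v\|\le CN_v$. By (18), the process
$$R(t)=4\kappa\big(Z_v(t)+\Theta_v(t)\big)/N_v$$
satisfies $\|R\|\le C$.

If no request is unfilled after shipping in period $t$, then all $z_j(t)$ are zero. Otherwise, let $u$ be the period of the oldest unfilled request. All later regular requests are wholly unfilled. By (18) and (21),
$$Z_v(t)\ge\sum_jz_j(t)\ge D_v[u,t)-\frac{N_v}{4\kappa}(t-u)\ge\frac{N_v}{4\kappa}(t-u)-\Theta_v(t).$$
Thus $t-u\le R(t)$.

The shortfall of $j$ consists of regular requests from periods $u,\dots,t$. By (21) again,
$$z_j(t)\le2\kappa N_j\big(R(t)+1\big)+\Theta_j(t)+s_j(0)\mathbf 1\{R(t)\ge t\}.$$
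The last term vanishes in mean square, so $\|z_j\|\le CN_j$. The induction has at most $K$ steps, so the constant depends only on $\kappa$ and $K$.

Theorems 4 and 5 now give $\limsup_t\mathbf E[\Lambda_v(t)]\le C\alpha N_v$. Substitute this into (6) and use $\sum_vN_v\le KN$. ∎

**Corollary 2.** *Theorem 2(b) holds.*

**Proof.** Under any conforming policy, (18) gives $\|z_j\|\le\|Z_v\|\le2\|z_v\|+CN_v$. Hence all $\|z_v\|$ and $\|M_v\|$ are at most $CN$. There are at most $KN$ nodes, so (14) and (6) give the bound $C\alpha N^3$.

Now suppose that there is one warehouse, and use the notation of Theorem 4 in period $t$. By (16) and (18), the retailers at or above their targets contribute at most $C\alpha N$ to $\limsup_t\mathbf E[\Lambda_0(t)]$. It remains to treat those below their targets.

Let $R=(Z_0+\sum_i\Theta_i)/N$, so that $\|R\|\le C$. By (18), some retailer $j$ has $z_j(t)+\Theta_j(t)\le R(t)$. Let $u$ be the last period in $\{1,\dots,t\}$ with $q_j(u)>0$, and let $u=0$ if there is none. Then
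$$y_j(t)=y_j(u)-D_j[u,t),\qquad s_j(t)\ge y_j(u)-\rho_j(t-u).$$
By (21), $z_j(t)\ge(t-u)/(4\kappa)-\Theta_j(t)$. Hence $t-u\le4\kappa R(t)$.

Suppose that $u\ge1$. In period $u$, the myopic policy could have diverted part of the shipment from $j$ to any other retailer $i$. Also $y_j(u)\ge y_j(t)\ge a_j-R(t)$. By optimality and Lemma 2, every retailer $i$ satisfies
$$G'_{i,+}(y_i(u))\ge G'_{j,-}(y_j(u))\ge p-\alpha\big(1+R(t)\big).$$

Put $\Delta_i=D_i[u,t)$. Then $y_i(t)\ge y_i(u)-\Delta_i$, and $\Delta_i\le CR(t)+\Theta_i(t)$ by (21). To the right of $y_i(u)$, the function $p-G_i'$ is at most $\alpha(1+R(t))$. Within distance $\Delta_i$ to the left, this bound increases by at most $\alpha(1+\Delta_i)$. Therefore
$$\sum_{i:\,y_i(t)<a_i}B_i\le\alpha\big(1+R(t)\big)Z_0(t)+\alpha\sum_i\Delta_i(1+\Delta_i).$$
The expectation of the right side has upper limit at most $C\alpha N$.

If $u=0$, then $t\le4\kappa R(t)$. By the Lipschitz property, the same sum is at most $2\kappa Z_0(t)\le8\kappa^2Z_0(t)R(t)/t$, whose expectation tends to zero. Equation (6) completes the proof. ∎

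**Remark (correlated demands).** The proof of Theorem 2 uses independence across retailers only in (17). If the demand vectors are merely i.i.d. over time, Minkowski's inequality gives (17) with $N_v$ in place of $\sqrt{N_v}$. The first paragraph of the last proof then bounds the gap of every conforming policy by $CN^5/\sqrt\ell$. In a fixed network, the absolute gap of both policies therefore vanishes under any dependence among retailers.

## 7. Sharpness of the Bound

**Proof of Theorem 3.** Let the root supply $N/2$ regional warehouses, each with two retailers. All cost rates are $1$, all lead times are $\ell$, and all demands are exponential with mean $1$. When $N=2$, the root may be deleted without affecting the argument.

*The SP.* All functions in (4) are $1$-Lipschitz. Hence $\min G_i\le\sqrt{\ell+1}$ and $\min G_v\le\sum_j\min G_j+\sqrt{N_v\ell}$. It follows that
$$\underline{\mathcal C}\le4N\sqrt\ell. \tag{22}$$
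It therefore suffices to show that $\mathcal C(\pi)-\underline{\mathcal C}\ge cN/\sqrt\ell$ for every feasible policy with $\mathcal C(\pi)\le5N\sqrt\ell$.

Put $m=\ell+1$. Each retailer has $G(y)=\mathbf E|y-\Gamma|$, where $\Gamma$ has the gamma distribution with shape $m$ and scale $1$. The function $G''$ is twice the density of $\Gamma$. By the local central limit theorem, for large $\ell$,
$$G''(y)\ge c/\sqrt\ell\qquad\text{whenever }|y-m|\le22\sqrt\ell. \tag{23}$$

Since $G$ is convex and $G'\le1$, each regional warehouse has $F_v(w)=2G(w/2)\ge|w-2m|$. Its imbalance cost is at least $B_1+B_2$, where $B_j$ is defined as in Theorem 4 with $a_j=W_v/2$ and $p=G'(W_v/2)$.

Call a period *level* at $v$ if $|y_j-W_v/2|\le1$ for both retailers. By (23),
$$\Lambda_v\ge c/\sqrt\ell\quad\text{in any period that is not level and has }|W_v/2-m|\le21\sqrt\ell. \tag{24}$$

*Typical periods.* Averages below are over regional warehouses and periods $t<T$, as $T\to\infty$.

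By (7), the average of $\mathbf E|W_v(t)-2m|$ is at most $10\sqrt\ell+o(1)$. For every large $T$, there is thus some $T'\in[T,2T]$ at which $\sum_v\mathbf E|W_v(T')|$ is bounded independently of $T$. Deliveries to $v$ through period $T'$ total $W_v(T')+D_v[0,T')$. Since deliveries are nonnegative, the average expected delivery per period is at most $4+o(1)$.

Let $A_v(t)$ be the event that $|W_v(t)-2m|\le40\sqrt\ell$ and the delivery to $v$ in period $t+1$ is at most $16$. By Markov's inequality, its average probability is at least $1/2-o(1)$.

*Unavoidable imbalance.* The delivery of period $t+1$ is shipped before the demand of period $t$ is observed. Hence $A_v(t)$ is independent of the event
$$A_v'(t)=\{24\le d_1(t)\le25,\ d_2(t)\le1\},$$
which has a fixed positive probability.

Suppose that both events occur. Then $|W_v(t+1)-W_v(t)|\le26$. For large $\ell$, the condition on $W_v$ in (24) thus holds in both periods $t$ and $t+1$.

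If both periods were level, we would have $I_v(t)\le2$, and so $q_1(t+1)\le18$. This would give
$$d_1(t)-d_2(t)=(y_1-y_2)(t)-(y_1-y_2)(t+1)+q_1(t+1)-q_2(t+1)\le22,$$
contrary to $A_v'(t)$. So $\Lambda_v(t)+\Lambda_v(t+1)\ge c/\sqrt\ell$ on $A_v(t)\cap A_v'(t)$.

Take expectations, sum over the $N/2$ regional warehouses, and apply (6). This proves the first inequality of the theorem. The second follows from (22). ∎

## 8. Conclusion

For distribution trees of bounded depth whose costs and demands satisfy (1), the worst-case relative error of the balance assumption is of order $1/\ell$. The ceiling policy attains this order using only the one-dimensional convex functions in (4). With one warehouse, so does the classical myopic heuristic, for any number of retailers.

Some questions remain. Our constants grow exponentially with the number of echelons and have not been optimized. For three or more echelons, our guarantee for the myopic heuristic is not uniform in $N$. Setup costs, capacities, and lost sales are outside the model.

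## Appendix: Proofs of Lemmas

### Proof of Lemma 1

Each $G_i$ is convex and $\kappa$-Lipschitz. By Jensen's inequality, $G_i(y)\ge|y-m_i|/\kappa$ with $m_i=\mu_i(L_i+1)$.

If the children of $v$ have these properties, then the infimal convolution $F_v$ is convex and $\kappa$-Lipschitz. The triangle inequality gives
$$F_v(w)\ge\Big|w-\sum_jm_j\Big|\Big/\kappa. \tag{25}$$
Taking expectations gives the same properties for $G_v$, with $m_v=\sum_jm_j+\mu_vL_v$.

(a) Add $\epsilon(I^2+\sum_jy_j^2)$ to the objective, with $0<\epsilon\le1$. The minimizer is then unique, and the perturbed costs of its coordinates have a common subgradient there. (The cost of $I$ is taken to be infinite for $I<0$.)

Suppose that some coordinate decreases when $w$ increases. Then another must increase. By strict convexity, the common subgradient would both decrease and increase, which is impossible.

The coordinates are therefore nondecreasing in $w$. They sum to $w$, so they are $1$-Lipschitz. By coercivity, they are bounded at $w=0$ uniformly in $\epsilon$. By the Arzelà–Ascoli theorem, they converge locally uniformly along some sequence $\epsilon\to0$. The limit is monotone and optimal.

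(b) Changing one coordinate of the optimal solution by $u$ gives a feasible solution for $w+u$. Hence
$$G_j(a_j(w)+u)-G_j(a_j(w))\ge F_v(w+u)-F_v(w)\ge pu$$
for all $u$. In the same way, $h_vu\ge pu$ for all $u\ge-r_v(w)$.

(c) Each $G_i$ is strictly decreasing on $(-\infty,0]$. Suppose that this holds for the children of $v$. If $w<0$, then some $a_j(w)$ is negative, so by (b) all subgradients of $F_v$ at $w$ are negative. Since demand is nonnegative, $G_v$ is strictly decreasing on $(-\infty,0]$. By induction, this holds for $G_0$. ∎

### Proof of Lemma 2

For a retailer, the left side of (8) equals
$$(h_i+b_i)\,\mathbf P\big(w\le D_i[0,L_i+1)\le w'\big).$$
By (1) and the Berry–Esseen theorem, this is at most $C(1+w'-w)/\sqrt\ell$. This fixes $\alpha$.

Suppose that (8) holds for the children of $v$. By (5) and $\sum_jN_j=N_v$, some child $j$ satisfies
$$\frac{a_j(w')-a_j(w)}{N_j}\le\frac{w'-w}{N_v}.$$
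By Lemma 1(b), $F'_{v,-}(w)$ and $F'_{v,+}(w')$ are subgradients of $G_j$ at $a_j(w)$ and $a_j(w')$. Thus (8) holds for $F_v$ with the same $\alpha$. It passes to $G_v$ because $G'_{v,\pm}(y)=\mathbf E[F'_{v,\pm}(y-D_v[0,L_v))]$. ∎

### Proof of Lemma 3

Let $X$ be a sum of $n$ distinct demands $d_i(t)$. Then $\operatorname{Var}X\ge n/\kappa$, and the Marcinkiewicz–Zygmund inequality gives $\mathbf E|X-\mathbf EX|^3\le Cn^{3/2}$. By the triangle and Cauchy–Schwarz inequalities,
$$\inf_y\mathbf E|X-y|\ge\frac12\mathbf E|X-\mathbf EX|\ge\frac{(\operatorname{Var}X)^2}{2\,\mathbf E|X-\mathbf EX|^3}\ge c\sqrt n.$$
With (4) and (25), this gives $\min G_v\ge c\sqrt{L_v}$ for every node.

Also $\min G_v\ge\sum_j\min G_j$ for every warehouse. Hence $\underline{\mathcal C}$ is at least $\sum_i\min G_i$, and at least $\min G_v$ for each $v$. ∎

### Proof of Lemma 4

Let $Y_n=X_n-\eta$, $Q_0=0$, and $Q_{n+1}=(Q_n+Y_{n+1})^+$. Then $Q_n$ has the distribution of $\max_{0\le m\le n}(Y_1+\dots+Y_m)$. In particular, $\mathbf E[Q_n^3]$ is finite and nondecreasing in $n$.

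Taylor's formula for $(x^+)^3$ gives
$$Q_{n+1}^3\le Q_n^3+3Q_n^2Y_{n+1}+3Q_nY_{n+1}^2+|Y_{n+1}|^3.$$
Put $s=\sigma+\eta$ and $x=(\mathbf E[Q_n^2])^{1/2}$. Taking expectations yields $3\eta x^2\le3xs^2+s^3$. Since $s\ge\eta$,
$$x\le\frac{s^2}\eta+\sqrt{\frac{s^3}{3\eta}}\le\frac{2s^2}\eta.$$
Monotone convergence completes the proof. ∎
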